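\documentclass[a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\epsilon{\varepsilon}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\LL{\mathbf{L}}
\def\MM{\mathbf{M}}
\def\ua{\underline{a}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\id{\mathrm{id}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Approximations of the Lagrange and Markov spectra in almost optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
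We give an algorithm computing finite sets $(1/Q)$-close to the parts of the Lagrange and Markov spectra lying in $[0,R]$ in time $Q^{d(R)+o(1)}$, where $d(R)\le1$ is the Hausdorff dimension of these parts. The exponent is the best possible for every $R$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrange spectrum} $\LL$ is the set of finite values of $\limsup_{p,q\to\infty}|q(q\alpha-p)|^{-1}$ for irrational $\alpha$. Since Perron, it has been studied through the \emph{heights}
\[
\lambda_m(\ua)=a_m+[0;a_{m+1},a_{m+2},\dots]+[0;a_{m-1},a_{m-2},\dots]
\]
of bi-infinite sequences $\ua$ of positive integers. The finite values of $\limsup_{m\to+\infty}\lambda_m(\ua)$ form $\LL$, and those of $\sup_m\lambda_m(\ua)$ form the \emph{Markov spectrum} $\MM$.

Both spectra are closed, and $[\sqrt{21},\infty)\subset\LL\subset\MM$, see~\cite{CF}. They have the same interior~\cite[Corollary 1.5]{MM}. Let $D(R)$ be the upper box dimension of the set of numbers $[0;a_1,a_2,\dots]$ with $\sup_m\lambda_m(\ua)\le R$. Moreira~\cite{Mo} proved that $\LL\cap[0,R]$ and $\MM\cap[0,R]$ both have Hausdorff dimension
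\begin{equation}\label{eq:d}
d(R)=\min\{1,2D(R)\}.
\end{equation}
The function $d$ is continuous, vanishes up to $3$, and first reaches $1$ at $t_1=3.334384\dots$~\cite{MMPV}.

Two sets are \emph{$\epsilon$-close} if every point of either is at distance less than $\epsilon$ from the other. Delecroix, Matheus and Moreira~\cite{DMM} computed finite sets $(1/Q)$-close to the spectra in $[0,R]$ in polynomial time. Their bounds are $O(Q^{1.596})$ for $R\le\sqrt{13}$, $O(Q^{2.118})$ for $R\le2\sqrt5$ and $O(Q^{2.367})$ for $R\le\sqrt{21}$, and we know of no better ones. Erazo, Matheus and Moreira~\cite{EMM} recently enhanced the method to produce coverings of $\MM$, whose intervals are not guaranteed to meet $\MM$. Yamada~\cite{Ya} certified by computer two intervals of the spectra below Hall's ray. We determine the optimal exponent.

\begin{theorem}\label{thm:main}
Let $R\ge3$ be a real algebraic number. There is a deterministic algorithm that, given $Q$, outputs finite sets $(1/Q)$-close to $\LL\cap[0,R]$ and $\MM\cap[0,R]$ in time $Q^{d(R)+o(1)}$. In particular, the running time is
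\begin{itemize}
\item sublinear in $Q$ for $R<t_1$,
\item $Q^{1+o(1)}$ for every $R\ge t_1$.
\end{itemize}
Any set $(1/Q)$-close to one of these two sets has at least $Q^{d(R)-o(1)}$ elements.
\end{theorem}

\begin{remark}
Algebraicity serves only to compare $R$ quickly with rationals. The term $o(1)$ comes from compactness arguments and we have no rate for it. We make no claim about practical performance.
\end{remark}

Here is the plan of the algorithm. The graph of~\cite{DMM} records all pairs of cylinders of size $1/Q$, one on each side of the origin. Dropping the pairs that cannot occur below $R$, and using an algorithm of Tarjan~\cite{Ta} to find cycles, leads to the exponent $2D(R)$. This settles $R\le t_1$. Beyond $t_1$ there are more pairs than points to output, so most of them must never be examined. We therefore stop refining a pair once a finite certificate shows that all its possible heights lie in the spectra. The main point is that suitable certificates leave only $Q^{1+\epsilon}$ pairs (Theorem~\ref{thm:count}).

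The certificates rest on the recurrent compact sets of Moreira and Yoccoz~\cite{MY}, of which the tables in~\cite{Ya} are close relatives. In~\cite{MY} such sets are obtained after perturbing the Cantor sets. We cannot perturb, and we construct them by the scheme of B\'enard and He~\cite{BH} for random walks: a closing lemma, followed by an increase of dimension through multislicing. The count of uncertified pairs uses Hochman's inverse theorem~\cite{Ho} in the manner of~\cite{HS}; compare~\cite{JR} for ergodic measures on self-similar sets. It also adapts Moreira's construction~\cite{Mo} of subshifts strictly below a given height.

Section~\ref{sec:prelim} fixes notation and states the result on recurrent sets. Section~\ref{sec:windows} builds a weighted graph, from which Section~\ref{sec:approx} extracts the approximations. Section~\ref{sec:complexity} bounds the running time. The recurrent sets are constructed in Section~\ref{sec:recurrent}, which depends only on Section~\ref{sec:prelim}.

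\section{Preliminaries on continued fractions}\label{sec:prelim}

We may assume $R\le\sqrt{21}$, so all digits are taken in $\{1,2,3,4\}$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. For a word $u=u_1\dots u_n$ with transpose $u^t$, put
\[
F_u(x)=[0;u_1,\dots,u_n+x]=\frac{p_{n-1}x+p_n}{q_{n-1}x+q_n},\qquad x_u=F_u(0),\qquad\bar x_u=F_u^{-1}(\infty)=-1/x_{u^t}.
\]
The \emph{size} of $u$ is $s(u)=q_n^{-2}=s(u^t)$. We have $s(u)/4\le|F_u'|\le s(u)$ on $[0,1]$ and $s(u)s(v)/4\le s(uv)\le s(u)s(v)$. Among the words of size $\asymp\rho$, only $O(1)$ have $x_u$ (or $\bar x_u$) in a given interval of length $\rho$, because these are fractions with denominators $\asymp\rho^{-1/2}$.

An \emph{alphabet} is a set $B$ of at least two words of the same even length. We write $B^*$ for the finite concatenations, and $K(B)\subset[0,1]$ for the Cantor set given by the infinite ones. There are $\asymp\rho^{-\dim K(B)}$ words of size $\asymp\rho$ in $B^*$, see~\cite[Chapter 4]{PT}. Hence $O((\rho'/\rho)^{\dim K(B)})$ of them have $x_u$ (or $\bar x_u$) in a given interval of length $\rho'\ge\rho$.

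A \emph{shape} is a map $f(x)=\Lambda x/(1+rx)$ with $\Lambda\ne0$ and $r\in[0,1]$. The map $f\cdot u=f\circ F_u-f(x_u)$ is the shape with parameters
\begin{equation}\label{eq:shape}
\Lambda'=(-1)^n\Lambda\,(q_n+rp_n)^{-2},\qquad r'=F_{u^t}(r).
\end{equation}
Distances between shapes are measured in the coordinates $(\log|\Lambda|,r)$. The maps $f\mapsto f\cdot u$ commute with scalars and are Lipschitz \emph{uniformly in $u$}.

A \emph{frame} is a pair of shapes $\phi=(\phi_1,\phi_2)$, viewed as the function $\phi(x,y)=\phi_1(x)+\phi_2(y)$. For a pair of words $W=(u,v)$ we define $F_W$ and $\phi\cdot W$ coordinatewise, and put $z_W=(x_u,x_v)$. A \emph{configuration} $(\phi,t)$ stands for the equation $\phi(z)=t$. Replacing $z$ by $F_W(z)$ gives its \emph{descendant} $(\phi\cdot W,\,t-\phi(z_W))$.

Consider configurations up to a positive factor. A compact set $\cR$ of them is \emph{recurrent} for alphabets $B_1,B_2$ if each of its points has a descendant in the interior of $\cR$, by a pair of non-empty words in $B_1^*\times B_2^*$. Iterating, we see that
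\begin{equation}\label{eq:rec}
(\phi,t)\in\cR\quad\Longrightarrow\quad t\in\phi\bigl(K(B_1)\times K(B_2)\bigr).
\end{equation}

\begin{theorem}\label{thm:recurrent}
Suppose that $\dim K(B_1)+\dim K(B_2)>1$, and let $\phi$ be a frame. There are a recurrent set $\cR$, a pair $W\in B_1^*\times B_2^*$ and a number $t$ such that the descendant of $(\phi,t)$ by $W$ is interior to $\cR$.
\end{theorem}

By compactness, finitely many pairs of words witness the recurrence of $\cR$, and they still do so for a slightly larger set. So we may, and always will, take $\cR$ to be a finite union of rational boxes. Such recurrent sets can be listed by a program, since the recurrence through a given finite set of pairs is a first-order statement about real numbers.

\section{Windows and shifts of finite type}\label{sec:windows}

\subsection{Windows}
The \emph{window of level $n$} of a sequence $\ua$ is $V=(a,u,v)$, where $a=a_0$, and $u$ and $v$ are the shortest prefixes of $a_1a_2\dots$ and $a_{-1}a_{-2}\dots$ of size at most $2^{-n}$. Windows form a tree, and each level adds at most two digits on each side. We write $V_j$ for the ancestor of $V$ of level $j$, and put
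\[
I(V)=F_u[0,1]\times F_v[0,1],\qquad J(V)=a+F_u[0,1]+F_v[0,1].
\]
The interval $J(V)$ has length at most $2^{1-n}$. The heights at the positions of $V$ are continuous functions on $I(V)$, with $\lambda_0=a+x+y$. Let $P(V)\subset I(V)$ be the set where none of them exceeds $\lambda_0$. We call $V$ \emph{admissible} if $P(V)\neq\emptyset$.

\begin{lemma}\label{lem:polygon}
Admissibility and the inclusions $I(V)\subset P(V_j)$ can be tested in time polynomial in the level. A window $V$ has $O(2^\ell)$ admissible descendants $V'$ that lie $\ell$ levels below it and satisfy $I(V')\not\subset P(V)$.
\end{lemma}

\begin{proof}
Put $\alpha=a+x$ and $\alpha'=-y$. As $\alpha-\alpha'\ge1$, the coefficients of $(T-\alpha)(T-\alpha')$ are bi-Lipschitz coordinates. The set $I(V)$ is defined by the signs of this polynomial at four rationals. The height $\lambda_m$ is the distance between the images of $\alpha$ and $\alpha'$ under a matrix of $\mathrm{GL}_2(\ZZ)$ with entries of $O(n)$ bits. If $(c,c')$ is its bottom row, then $\lambda_m=\lambda_0/|(c\alpha+c')(c\alpha'+c')|$. The product is affine in our coordinates and does not vanish on $I(V)$.

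So $P(V)$ is a convex polygon given by $O(n)$ rational inequalities, and the tests are linear programs. Its boundary has length $O(2^{-n})$. The rectangles $I(V')$ in question meet this boundary, have disjoint interiors, and have sides $\asymp2^{-n-\ell}$.
\end{proof}

\subsection{Certificates}
A \emph{certificate} consists of alphabets $B_1,B_2$, a recurrent set $\cR$ for them, words $w_1,w_2$ and integers $k,k'$. It \emph{applies} to a window $V=(a,u,v)$ of level $n\ge k$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $I(V)\subset P(V_{n-k})$.
\item[(ii)] Let $\ua$ be any sequence with $a_0=a$, $a_1a_2\dots\in uw_1B_1^\NN$ and $a_{-1}a_{-2}\dots\in vw_2B_2^\NN$. At every position $m$ outside $V_{n-k}$, the digits $a_{m-k'},\dots,a_{m+k'}$ force $\lambda_m<\min J(V)$, whatever the two tails in $[0,1]$ are.
\end{enumerate}
In that case, consider the numbers $\tau$ such that the descendant of $((\id,\id),\tau-a)$ by $(uw_1,vw_2)$ lies in $\cR$. They form finitely many intervals. We say that those of positive length are \emph{certified at $V$}.

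By~\eqref{eq:rec}, each such $\tau$ equals $\lambda_0(\ua)$ for a sequence as in (ii). By (i) and (ii) no other height of $\ua$ is larger, so $\tau\in\MM$. Since $\LL$ is closed and has the same interior as $\MM$, \emph{certified intervals lie in both spectra}. A window $V$ is \emph{certified} if $J(V)$ is contained in an interval certified at $V$ or at one of its ancestors.

\subsection{The graph}
Given $Q$, let $N$ be the least integer with $2^{1-N}<1/Q$. We run a fixed program listing all certificates, with integers in unary, for $\log\log Q$ steps, and we use the certificates it has produced. Testing them on a window takes time $(\log Q)^{O(1)}$. Every certificate is used once $Q$ is large enough.

We explore the tree of windows from level $0$, and declare $V$ a \emph{leaf} as soon as one of the following holds:
\[
V\text{ is not admissible},\qquad\min J(V)>R,\qquad V\text{ is certified},\qquad V\text{ has level }N.
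\]
A leaf has \emph{weight} $0$ if it is not admissible, and $\min J(V)$ otherwise. Each position of each sequence is the center of exactly one leaf.

Let $\Gamma$ be the Aho--Corasick automaton~\cite{AC} of the words $v^tau$ of the leaves. Its vertices are the prefixes of these words. The edge labelled by a digit $c$ leads from $p$ to the longest suffix of $pc$ that is a vertex. We give an edge the largest weight of a leaf whose word is a suffix of its target, or $0$ if there is none. If there are $S$ leaves, $\Gamma$ has $O(NS)$ edges and is built in time $S(\log Q)^{O(1)}$.

Every sequence labels exactly one bi-infinite path of $\Gamma$. The supremum of the weights along this path is the supremum of the weights of the leaves occurring in the sequence, and likewise for the upper limit.

\section{Approximation of the spectra by Lagrange and Markov edges}\label{sec:approx}

Following~\cite{DMM}, an edge is \emph{Lagrange} if it has maximal weight on some cycle, and \emph{Markov} if it has maximal weight on some bi-infinite path. The weights of these edges are respectively the upper limits and the suprema of the weights along bi-infinite paths.

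\begin{lemma}\label{lem:edges}
In a graph with $E$ edges, these two sets of weights can be computed with $O(E\log E)$ operations.
\end{lemma}

\begin{proof}
Sort the edges, breaking ties arbitrarily; this does not change the two sets. Tarjan's algorithm~\cite{Ta} finds in time $O(E\log E)$ how the strong components merge as edges are inserted in increasing order. An edge is Lagrange if and only if its ends are in the same component just after its insertion.

For Markov edges, delete the edges in decreasing order. Before each deletion, repeatedly remove the vertices that have no incoming or no outgoing edge. An edge is Markov if and only if it is still present when its turn comes.
\end{proof}

Let $\cC$ be the union of the intervals certified during the exploration. For $\LL$, the algorithm outputs the weights at most $R$ of the Lagrange edges of $\Gamma$, together with a $(1/2Q)$-dense finite subset of $\cC\cap[0,R]$. For $\MM$ it uses the Markov edges instead.

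\begin{proposition}\label{prop:correct}
For large $Q$, the outputs are $(1/Q)$-close to $\LL\cap[0,R]$ and $\MM\cap[0,R]$.
\end{proposition}

\begin{proof}
We treat $\LL$; for $\MM$, replace upper limits by suprema. Let $t$ be the upper limit of the heights of a sequence, and $t'\le t$ that of the weights. There are finitely many leaves. So by compactness, the height at the center of an inadmissible leaf is exceeded by a definite amount at a position within bounded distance. Hence some admissible leaf $V$ occurs infinitely often and has $t\in J(V)$, which gives
\[
\min J(V)\le t'\le t\le\max J(V).
\]
If $t'\le R$, then either $V$ is certified and $t,t'\in\cC\subset\LL$, or $V$ has level $N$ and $t-t'<1/Q$.

Thus every $t\in\LL\cap[0,R]$ is within $1/Q$ of the output. Conversely, an output point $t'$ either lies in $\LL$, or satisfies $t'\le t<t'+1/Q$ for some $t\in\LL$. It remains to consider $t>R$. If $R\in\LL$ we replace $t$ by $R$. If $R\notin\LL$ this case does not occur for large $Q$, as $\LL$ is closed.
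\end{proof}

Small values of $Q$ are handled by increasing $Q$.

\section{The number of windows and the running time}\label{sec:complexity}

The running time is governed by two estimates.

\begin{lemma}\label{lem:below}
At most $2^{(2D(R)+o(1))n}$ admissible windows of level $n$ have $\min J(V)\le R$.
\end{lemma}

\begin{proof}
At a point of $P(V)$, all heights in $V$ are at most $R+2^{1-n}$. Fix $\ell$, and cut $u$ into consecutive minimal factors of size at most $2^{-\ell}$. There are at most $n/\ell+O(1)$ of them. By compactness, all but $O_\ell(1)$ of these factors, at the two ends, occur in sequences with all heights at most $R$. The number of such factors is $2^{(D(R)+o(1))\ell}$ as $\ell\to\infty$. The same holds for $v$.
\end{proof}

\begin{theorem}\label{thm:count}
For every $\epsilon>0$ there is a finite list of certificates for which the number of admissible uncertified windows of level $n$ is $O(2^{(1+\epsilon)n})$.
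\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding certificates only removes windows. So by~\eqref{eq:d} and the two estimates, the exploration visits at most $Q^{d(R)+o(1)}$ windows. The set $\cC\cap[0,R]$ requires $O(Q)$ points, and at most one if $d(R)<1$, since it then contains no interval. Lemma~\ref{lem:edges} and Proposition~\ref{prop:correct} give the first claim. The last claim holds because lower box dimension is at least Hausdorff dimension.
\end{proof}

In the rest of this section we assume that Theorem~\ref{thm:count} fails. We pass to a stationary process of entropy greater than $1$, show that the law of its sum $x+y$ has holes at most scales, and contradict Hochman's theorem. Entropies are in base $2$.

\subsection{A stationary process}
We consider stationary processes $(X_n,\phi_n)_{n\in\ZZ}$, where $X_n$ is a pair of words of length at most two, $\phi_n$ is a frame in a fixed compact set, and $\phi_n=2\,\phi_{n-1}\cdot X_n$. Write $X_{i..j}=(X_i,\dots,X_j)$. The two words spelled by $X_{1..m}$ have size $\asymp2^{-m}$. Let $\cF_j$ be the $\sigma$-algebra of the past up to time $j$, and let $z_j\in[0,1]^2$ be the pair of continued fractions spelled after time $j$. Put $t_j=\phi_j(z_j)$, so that
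\[
t_0=o_j+2^{-j}t_j,\qquad o_j=\phi_0(z_{X_{1..j}}).
\]

Given a number $\tau$, call $(w,B)$ \emph{safe} for a left-infinite sequence $p$ if, for each position of $p$, the heights of the sequences in $pwB^\NN$ to the right of that position have supremum less than $\tau$. Let $\cC_j$ be the set of $t$ with the following property. For some $(w_1,B_1)$ and $(w_2,B_2)$, safe for the two sequences spelled up to time $j$, the descendant of $(\phi_j,t)$ by $(w_1,w_2)$ is interior to a recurrent set for $B_1,B_2$. The set $\cC_j$ is open, uniformly bounded and $\cF_j$-measurable, and
\begin{equation}\label{eq:nested}
o_j+2^{-j}\cC_j\subset\cC_0.
\end{equation}

\begin{lemma}\label{lem:process}
There are a number $\tau$ and an ergodic process as above such that:
\begin{enumerate}
\item[(a)] the two bi-infinite sequences spelled by $(X_n)$ have all heights at most $\tau$;
\item[(b)] a given word is spelled by at most $m^{O(1)}$ values of either coordinate of $X_{1..m}$;
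\item[(c)] the entropy $h$ of $(X_n)$ is greater than $1$, and $H(X_{1..m}\mid\cF_0)=hm$;
\item[(d)] almost surely $t_0\notin\cC_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $\epsilon>0$ and every $i$, there is a level $N_i\ge i$ with at least $2^{(1+\epsilon)N_i}$ admissible windows not certified by the first $i$ certificates. Choose one of them, $V$, uniformly at random, and let $\tau$ be the value of $\lambda_0$ at a point of $P(V)$. Let $X_n$ be the pair of words added at level $n$, and $\phi_n=2^n(\id,\id)\cdot X_1\cdots X_n$. Let $K_n$ be the least $k$ with $I(V_n)\subset P(V_{n-k})$. Shift by a uniformly random level and take a weak limit as $i\to\infty$, allowing $K_n=\infty$. This gives a stationary process $(X_n,\phi_n,K_n,\tau)$ satisfying (a).

By~\eqref{eq:shape}, the way a word is cut into $m$ levels is decided by $O(m^2)$ inequalities linear in $(\sqrt{|\Lambda|},r)$, where $(\Lambda,r)$ is the initial shape. This gives (b) before the limit, hence after it.

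Since $K_{n+1}\le K_n+1$, the event $E=\{K_0<\infty\}$ is invariant up to a null set. Before the limit, if $K_{n+\ell}>\ell$ then Lemma~\ref{lem:polygon} leaves $O(2^\ell)$ values for $X_{n+1..n+\ell}$ given $V_n$. Apply the chain rule to blocks of $\ell$ levels, average over their positions, and use the concavity of entropy. In the limit,
\[
(1+\epsilon)\ell\le O(1)+\PP(K_\ell>\ell)\,\ell+\PP(K_\ell\le\ell)\,H(X_{1..\ell}\mid K_\ell\le\ell).
\]
The event $\{K_\ell\le\ell\}$ lies in $E$, and its probability tends to $\PP(E)$. So $\PP(E)>0$, and conditionally on $E$ the entropy of $(X_n)$ is at least $1+\epsilon$.

Suppose that $t_0\in\cC_0$ with positive probability on $E$. Then there are a certificate and an $\eta>0$ for which the following event has positive probability: $K_0\le k$; the digits in (ii) force heights less than $\tau-\eta$; and the descendant of $(\phi_0,t)$ by $(w_1,w_2)$ is interior to $\cR$ whenever $|t-t_0|\le\eta$. This event is open. So for large $i$ it occurs at a level $n$ with $n$ and $N_i-n$ both large. The certificate then applies to $V_n$ and certifies $V$, which is absurd.

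We pass to an ergodic component inside $E$ with $h>1$ and satisfying (a), (b) and (d). On it $\tau$ is constant. It remains to show that $h'=H(X_1\mid\cF_0)$ is at least $h$. Given $\ell$, choose $L$ and a grid in the space of frames such that $H(X_{1..\ell}\mid X_{-L+1..0},[\phi_{-L}])\le h'\ell+1$, where $[\phi]$ is the cell of $\phi$. By the uniform Lipschitz property, $[\phi_0]$ and $X_{1..j}$ leave $O(1)$ values for $[\phi_j]$. The chain rule gives $h\le h'+O(1/\ell)$.
\end{proof}

\subsection{Holes}
Let $\mu_j$ be the law of $t_j$ given $\cF_j$. By (d) we have $\mu_0(\cC_0)=0$. The next lemma makes this useful.

\begin{lemma}\label{lem:holes}
Almost surely $\cC_0\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be the entropies of the two coordinates of $(X_n)$. Then $h_1+h_2>1$, and $h_i\le1$ by (b), so both are positive. By Theorem~\ref{thm:recurrent}, it suffices to find for each coordinate an alphabet $B$ with $\dim K(B)$ arbitrarily close to $h_i$ or larger, and almost surely a word $w$ making $(w,B)$ safe for the past.

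Let $(a_m)$ be the sequence spelled by this coordinate, with $a_1$ the first digit after time $0$. Given the past, each $\lambda_m$ with $m\le0$ is a monotone function of $x=[0;a_1,a_2,\dots]\in[0,1]$. So the conditions $\lambda_m\le\tau$, $m\le0$, define an interval containing $x$. By (b) and the Shannon--McMillan--Breiman theorem, the law of $x$ given the past has no atoms. Hence $x$ is almost surely interior to that interval. The same argument applies with time reversed. Therefore, for some $\eta>0$, with positive probability
\begin{equation}\label{eq:margin}
\tau-\lambda_m\ge\eta\,s(a_{m+1}\dots a_0)\quad(m\le0),\qquad\tau-\lambda_m\ge\eta\,s(a_1\dots a_{m-1})\quad(m\ge1).
\end{equation}
Choose $k$ so that continued fractions sharing $k$ digits differ by less than $\eta/4$. Choose an event $E'$ of positive probability on which~\eqref{eq:margin} holds and the $k$ digits on each side of time $0$ are prescribed.

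For infinitely many $L$, the event $E'$ occurs at both times $0$ and $L$ with probability at least $\PP(E')^2/2$. By (b) and the Shannon--McMillan--Breiman theorem, the words spelled between these two times include a set $B$ of $2^{(h_i-o(1))L}$ words of one length. Their size is $\asymp2^{-L}$, so $\dim K(B)\ge h_i-o(1)$.

Consider a position in a word of $B$, and let $s',s''$ be the sizes of the parts of the word on its two sides. In the original sequence its height was at most $\tau-\eta\max(s',s'')$. Gluing words of $B$ preserves $k$ digits beyond each end, so it changes this height by at most $\eta(s'+s'')/4$. The heights thus stay uniformly below $\tau$.

Finally, let $w$ be the word spelled until the first positive time at which $E'$ occurs. Continuing $w$ by words of $B$ preserves at least half of each margin in~\eqref{eq:margin} before that time. So $(w,B)$ is safe. Replacing $B$ by $B^2$ makes the length even.
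\end{proof}

Let $\cD_j(t)$ be the dyadic interval of length $2^{-j}$ containing $t$, and $H_\ell(\mu)$ the entropy of $\cD_\ell(t)$ for $t$ of law $\mu$. The \emph{component} of $\mu$ of level $i$ at $t$ is its normalized restriction to $\cD_i(t)$, rescaled to $[0,1)$. It is \emph{$(\eta,m)$-uniform} if its entropy $H_m$ exceeds $(1-\eta)m$. Let $p(\mu)$ be the probability of this event, for $t$ of law $\mu$ and $i$ uniform in $\{1,\dots,\ell\}$. We use Hochman's inverse theorem in the following form.

\begin{theorem}[{\cite[Theorem 2.7 and Lemma 3.4]{Ho}}]\label{thm:hochman}
For $0<\eta<1/2$ and $m\ge1$ there is $\eta'>0$ such that, for large $\ell$ and probability measures $\theta,\mu$ on $[-2,2]$,
\[
H_\ell(\theta)>(2p(\mu)+4\eta)\,\ell\quad\Longrightarrow\quad H_\ell(\theta*\mu)\ge H_\ell(\mu)+\eta'\ell.
\]
\end{theorem}

\begin{lemma}\label{lem:porous}
One can choose $m$, and then $\eta$ arbitrarily small, so that $\EE\,p(\mu_0)$ is as small as we wish, uniformly in $\ell$.
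\end{lemma}

\begin{proof}
By Lemma~\ref{lem:holes}, for small $c>0$ the set $\cC_j$ contains an interval of length $c$ with probability close to $1$. Take $j=i+m_1$ with $m_1$ large. By~\eqref{eq:nested}, $\mu_0$ then vanishes on an interval of length $c2^{-j}$ within $O(2^{-j})$ of $t_0$. Let $m\ge m_1+\log_2(2/c)$. For small $\eta$, an $(\eta,m)$-uniform component gives mass $\asymp2^{-m}$ to each of its $2^m$ dyadic subintervals. If the component of level $i$ at $t_0$ is uniform, it cannot contain the hole. So $t_0$ is within $O(2^{-j})$ of an end of $\cD_i(t_0)$, which in a uniform component has probability $O(2^{-m_1})$.
\end{proof}

\subsection{Growth of entropy}
Put $Y=X_{1..n}$, and let $Z$ be the pair of lengths of the words spelled by $Y$.

\begin{lemma}\label{lem:separation}
There is an integer $C$ such that, with $N=Cn$,
\[
H\bigl(Y\mid\cF_0,\,Z,\,X_{n+1..N},\,\cD_N(o_N)\bigr)=o(n).
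\]
\end{lemma}

\begin{proof}
Let $W=(u,v)$ and $W'=(u',v')$ be distinct pairs spelled by values of $Y$, with the same lengths; say $u\ne u'$. Put $\Phi=\phi_0\circ F_W-\phi_0\circ F_{W'}$. For fixed $y$,
\[
\Phi(x,y)=\mathrm{const}+\frac{\Lambda x}{1+rx}-\frac{\Lambda'x}{1+r'x}.
\]
By~\eqref{eq:shape}, $|\Lambda|\asymp2^{-n}$, and $r,r'$ are continued fractions with digits at most $4$ that differ within $2n$ places. So $|r-r'|\ge2^{-O(n)}$. The quadratic polynomial $(1+rx)(1+r'x)\Phi(x,y)$ therefore has modulus at least $2^{-O(n)}$ at $x=-1/r\in[-5,-1]$. Hence $\{|\Phi|\le2^{-N}\}\subset[0,1]^2$ has area at most $2^{O(n)-N/2}$.

Let $m=C'n$, and take $C>C'+1$ so large that this area is at most $2^{-m}$. The boundary of the set lies on algebraic curves of bounded degree, so the set meets $O(2^m)$ dyadic squares of side $2^{-m}$. Take the union over all $W,W'$. By (b), the point $z=z_{X_{n+1..N}}$ can lie in this union only for an $\cF_0$-measurable set of $2^{m+O(n)}$ values of $X_{n+1..n+m}$.

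By (c) and the ergodic theorem, typical values have probability $2^{-(h+o(1))m}$ given $\cF_n$. As $h>1$, for large $C'$ the point $z$ avoids the union with probability tending to $1$. When it does, the conditioning determines $W$, because $o_N=\phi_0(F_Wz)$. We conclude by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $b(\ell)=H(\cD_\ell(t_0)\mid\cF_0)=\EE H_\ell(\mu_0)$. Conditioning on $\cF_\ell$ shows that $b(\ell+\ell')\ge b(\ell)+b(\ell')-O(1)$. So $b(\ell)/\ell$ has a limit $\beta$.

Fix a large $\ell$, let $n\to\infty$ through multiples of $\ell$, and let $N=Cn$. The index $j$ runs through $n,n+\ell,\dots,N-\ell$, and implied constants do not depend on $\ell$ or $n$. Let $[\phi_n]$ be the cell of $\phi_n$ in a grid of mesh $2^{-\ell}$, and put
\[
\cG_j=\cF_0\vee Z\vee[\phi_n]\vee X_{n+1..j},\qquad\cH_j=\cG_j\vee\cD_j(o_j).
\]
Note that $\cF_j=\cG_j\vee Y$. Let $\theta_j$ be the law of the fractional part of $2^jo_j$ given $\cH_j$. By the uniform Lipschitz property, $\cG_j$ determines $\phi_j$ up to $O(2^{-\ell})$. So there is a function $\tilde t_j$ of $\cG_j$ and $X_{j+1..j+\ell}$ with
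\begin{equation}\label{eq:tilde}
t_j=\tilde t_j+O(2^{-\ell}),\qquad2^j(o_{j+\ell}-o_j)=\tilde t_j+O(2^{-\ell}).
\end{equation}

\textbf{Almost independence.} By (c), the mutual informations satisfy
\begin{equation}\label{eq:info}
\sum_jI(Y;X_{j+1..j+\ell}\mid\cG_j)\le H(X_{n+1..N})-H(X_{n+1..N}\mid\cF_n)=o(n).
\end{equation}
By Pinsker's inequality, the laws of $X_{j+1..j+\ell}$ given $\cF_j$ and given $\cG_j$ are at total variation distance $o(1)$ on average. Thus, given $\cH_j$, the two terms of $2^jo_j+\tilde t_j$ are independent up to this error. Up to the same error, $\tilde t_j$ has its law given $\cF_j$. Since $2^jt_0=2^jo_j+t_j$, we obtain from~\eqref{eq:tilde}
\begin{equation}\label{eq:conv}
b(N)-b(n)\ge\sum_j\bigl(H(\cD_{j+\ell}(t_0)\mid\cH_j)-O(1)\bigr)\ge\sum_j\bigl(\EE H_\ell(\theta_j*\mu_j)-O(1)\bigr).
\end{equation}

\textbf{The measures $\theta_j$ have entropy.} By (c) and~\eqref{eq:info}, $H(Y\mid\cG_N)=hn-o(n)$. Lemma~\ref{lem:separation} then gives $H(\cD_N(o_N)\mid\cG_N)\ge hn-o(n)$. On the other hand, the chain rule and~\eqref{eq:tilde} give
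\[
H(\cD_N(o_N)\mid\cG_N)\le n+O(1)+\sum_j\bigl(\EE H_\ell(\theta_j)+O(1)\bigr).
\]
Put $\epsilon_1=(h-1)/2C$. For large $\ell$, the average of $\EE H_\ell(\theta_j)$ over $j$ is at least $\epsilon_1\ell$. So, for a random $j$, we have $H_\ell(\theta_j)\ge\epsilon_1\ell/2$ with probability at least $\epsilon_1/2$.

\textbf{Conclusion.} By Lemma~\ref{lem:porous}, choose $m$ and $\eta<\epsilon_1/20$, independently of $\ell$, so that $p(\mu_j)>\epsilon_1/10$ has probability at most $\epsilon_1/4$. Theorem~\ref{thm:hochman} then applies with probability at least $\epsilon_1/4$. In all cases $H_\ell(\theta_j*\mu_j)\ge H_\ell(\mu_j)-O(1)$. Dividing~\eqref{eq:conv} by $N-n$ and letting $n\to\infty$, we get
\[
\beta\ge b(\ell)/\ell+\eta'\epsilon_1/4-O(1/\ell).
\]
This is false for large $\ell$.
\end{proof}

\section{Construction of recurrent sets}\label{sec:recurrent}

We prove Theorem~\ref{thm:recurrent}. Write $\dim K(B_1)+\dim K(B_2)=1+\gamma$, with $0<\gamma<1$. To a configuration we attach the M\"obius map
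\[
g(\phi,t)=\phi_1^{-1}\circ(t-\phi_2)\in G=\mathrm{PGL}_2(\RR).
\]
Its descendant by $W=(u,v)$ has the map $g_W=F_u^{-1}gF_v$. We use matrices of determinant $\pm1$ and a left-invariant metric on $G$. We identify the Lie algebra with the polynomials $f$ of degree at most two, seen as vector fields. Then $(g\exp f)_W=g_W\exp f_v$ with $f_v=(f\circ F_v)/F_v'$. If $s(v)\asymp\delta$, then
\begin{equation}\label{eq:Ad}
\delta|f|\lesssim|f_v|\lesssim|f|/\delta,\qquad|f(x_v)|\lesssim\delta|f_v|,\qquad|f'(x_v)|\lesssim|f_v|.
\end{equation}
If $g$ and $g_W$ are bounded and $s(u)\asymp s(v)\asymp\delta$, then on the projective line
\begin{equation}\label{eq:link}
\dist(g(x_v),x_u)\lesssim\delta,\qquad\dist(g_W(\bar x_v),\bar x_u)\lesssim\delta.
\end{equation}
Indeed, $gF_v=\pm F_ug_W$ and $F_u$ send $(0,1)$ to two vectors of length $\asymp\delta^{-1/2}$ with bounded determinant. The second bound follows likewise from the inverses and $(1,0)$.

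\subsection{Blocks}
Fix $b_i\in B_i$, and let $r_i^0\in(0,1)$ be the fixed point of $F_{b_i^t}$.

\begin{lemma}\label{lem:steer}
For every $\eta>0$ there is $L$ with the following property. If a shape $f$ has parameter $\Lambda$ and $0<\Lambda'/\Lambda\le e^{-L}$, then for some $w\in B_i^*$ the shape $f\cdot w$ is within $\eta$ of the shape $(\Lambda',r_i^0)$.
\end{lemma}

\begin{proof}
Let $e^{\pm\chi/2}$ be the eigenvalues of $F_{b_i}$, and write matrices in an eigenbasis, with the expanding vector first. Along a run of $b_i$'s, $r$ tends to $r_i^0$ and the decrements of $\log|\Lambda|$ tend to $\chi$, both exponentially fast. Inserting a word $w$ between two long runs adds $c(w)+o(1)$ to the total decrease, where $c(w)=2\log|(F_w)_{11}|$.

Take $b\in B_i\setminus\{b_i\}$. The map $F_b$ does not fix the attracting fixed point of $F_{b_i}$, nor its Galois conjugate. So $(F_b)_{12}(F_b)_{21}\ne0$, and also $(F_b)_{11}\neq0$. Since
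\[
(F_{bb_i^jb})_{11}=(F_b)_{11}^2\,e^{j\chi/2}+(F_b)_{12}(F_b)_{21}\,e^{-j\chi/2},
\]
the function $c$ takes infinitely many values modulo $\chi$. Hence finitely many sums of its values are $\eta/2$-dense modulo $\chi$. Further copies of $b_i$ adjust the multiple of $\chi$.
\end{proof}

Let $\rho$ be small, let $L$ be given by Lemma~\ref{lem:steer} for $\eta=\rho^3$, and put $m=\lceil e^L/\rho\rceil$ and $\delta=c\rho^me^{-L}$, where $c$ is a small constant. We let $\rho\to0$. Then $e^{O(m)}$, $\rho^{O(1)}$ and $e^{O(L)}$ are all $\delta^{o(1)}$. Let $\cW$ be the set of pairs in $B_1^*\times B_2^*$ whose two words are minimal of size at most $\rho^m$.

For $\Lambda\in[1,2]$, let $\phi^\Lambda$ be the frame with parameters $(\pm1,r_1^0)$ and $(\pm\Lambda,r_2^0)$, the signs being those of the frame in Theorem~\ref{thm:recurrent}. We shall choose one of these frames, $\phi^0$, and a subset $\cW'\subset\cW$. Let $\cV$ be the closed box of frames whose coordinates $\log|\Lambda_i|$ and $r_i$ differ from those of $\phi^0$ by at most $\rho^2$ and $2\rho^3$ respectively.

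For $\phi\in\cV$, use Lemma~\ref{lem:steer} to prolong each pair of $\cW'$ to a pair $W$ with $\delta^{-1}\phi\cdot W$ within $\rho^3$ of $\phi^0$. Let $\cA_\phi$ be the set of these prolonged pairs, which we call \emph{blocks}. Their words have size $\asymp\delta$. An \emph{arrow} labelled by $W\in\cA_\phi$ goes from $g=g(\phi',t)$ to $g_W$ whenever $\phi'$ is within $\rho$ of $\phi^0$ and $|t-\phi'(z_W)|\le10\delta$. All arrows lie in a fixed compact subset of $G$. Each label has \emph{weight} $\varpi=1/(\delta|\cW'|)$.

\begin{lemma}\label{lem:blocks}
We can choose $\phi^0$ and $\cW'$ so that $\varpi=\delta^{\gamma+o(1)}$, and so that for each $\cA_\phi$ and each ball $\Omega\subset G$ of radius $O(\delta^2)$:
\begin{enumerate}
\item[(a)] the labels $(u,v)$ of arrows starting in $\Omega$, with $x_v$ in a given interval of length $\tau\in[\delta,1]$, have total weight at most $\delta^{-o(1)}\tau^\gamma$;
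\item[(b)] the labels of arrows ending in $\Omega$ have total weight at most $\delta^{-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut each $W\in\cW$ into $m$ steps, at the minimal prefixes $W_i\in B_1^*\times B_2^*$ of sizes at most $\rho^i$. The steps belong to the set $\cB$ of pairs with both sizes $\asymp\rho$. For a large constant $C_1$, let $N^+(g)$ be the number of $(u,v)\in\cB$ with $\dist(g(x_v),x_u)\le C_1\rho$. Define $N^-(g)$ in the same way with $\bar x_v,\bar x_u$.

Fix $W$, and let $g_i^\Lambda$ be the map of the descendant of $(\phi^\Lambda,\phi^\Lambda(z_W))$ by $W_i$. Then $g_i^\Lambda=h_1^{-1}\circ(\Lambda h_2)$, where $h_1,h_2$ are bounded in $G$ and independent of $\Lambda$. The zeros of $h_1,h_2$ form a point $z\in[0,1]^2$, and their poles form a point $\bar z\in[-5,-1]^2$.

A pair $W'\in\cB$ is therefore counted in $N^+(g_i^\Lambda)$ for a set of $\Lambda$ of measure $O(\rho/|z_{W'}-z|)$. There are $O((\tau/\rho)^{1+\gamma})$ pairs with $|z_{W'}-z|\le\tau$, for $\tau\ge\rho$. Summing over dyadic $\tau$ gives $\int_1^2N^+(g_i^\Lambda)\,d\Lambda\lesssim\rho^{-\gamma}$. The same holds for $N^-$, using $1/h_1$, $1/h_2$ and $\bar z$. By Jensen's inequality, some $\Lambda=\Lambda(W)$ satisfies
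\begin{equation}\label{eq:product}
\prod_{i<m}\bigl(1+\rho^\gamma N^+(g_i^\Lambda)\bigr)\bigl(1+\rho^\gamma N^-(g_i^\Lambda)\bigr)\le e^{O(m)}.
\end{equation}
Choose $\Lambda_0$ within $\rho$ of $\Lambda(W)$ for a proportion at least $\rho$ of $\cW$. Let $\cW'$ be the set of these pairs, and $\phi^0=\phi^{\Lambda_0}$. Then $|\cW'|=\delta^{-1-\gamma+o(1)}$.

Consider an arrow from $g$ whose label prolongs $W$. For $i<m$, the uniform Lipschitz property puts $g_{W_i}$ within $O(\rho)$ of $g_i^{\Lambda(W)}$. By~\eqref{eq:Ad}, this remains true if either end of the arrow is moved by $O(\delta^2)$.

For (a), take $i\le m$ maximal with $\rho^i\ge\tau$, and let $g$ be the center of $\Omega$. By~\eqref{eq:link} there are $O(1)$ possible prefixes $W_i$. From $g_{W_i}$, take $m-i$ random steps, each uniform among the pairs of $\cB$ that keep the map bounded. By~\eqref{eq:link} and~\eqref{eq:product}, each $W$ that we are counting is produced with probability at least $e^{-O(m)}\rho^{\gamma(m-i)}$. So there are at most $\delta^{-o(1)}(\tau/\delta)^\gamma$ of them.

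For (b), fix one of the $e^{O(L)}$ possible prolongations and walk backwards from the center of $\Omega$. Use the bound $|\cB|\lesssim\rho^{-2}$ for the first step and $N^-$ for the others.
\end{proof}

From now on we fix a sequence $\cA_1,\cA_2,\dots$ of sets of the form $\cA_\phi$; all estimates are uniform in this choice. A \emph{path} of length $j$ is a chain of arrows labelled in $\cA_1,\dots,\cA_j$, and has weight $\varpi^j$. Distinct paths from a point spell distinct pairs $(u,v)$. All lengths are bounded independently of $\rho$, and implied constants may depend on them.

By Lemma~\ref{lem:blocks}(a), the paths of length $j$ from a given point have total weight at most $\delta^{-o(1)}$. Moreover, by~\eqref{eq:link} and the same lemma, those with $x_v$ in an interval of length $\tau\ge\delta^j$ have weight at most $\delta^{-o(1)}\tau^\gamma$.

\subsection{Initial dimension}
Let $G_h\subset G$ consist of the classes of integer matrices with $|\det|\le h$. It is invariant under all maps $g\mapsto g_W$ and their inverses. In a compact set, its points are $\gtrsim1/h$ apart. Let $k^*$ be a large integer, to be chosen. Call $g$ \emph{Diophantine} if
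\[
\dist(g,G_h)\ge\delta^2/h\qquad\text{for }h=\delta^{-7i},\ 1\le i\le k^*,
\]
and \emph{strictly Diophantine} if these inequalities are strict. Put $\kappa=\gamma^2/28$.

\begin{lemma}\label{lem:dioph}
Let $g$ be Diophantine.
\begin{enumerate}
\item[(a)] The arrows from $g$ to points that are not strictly Diophantine have weight at most $\delta^{\gamma/2-o(1)}$.
\item[(b)] For $k\le k^*$, the paths of length $i=\lfloor k/14\rfloor$ from $g$ to a given ball of radius $\delta^k$ have weight at most $\delta^{\kappa(k-14)-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\dist(g_W,G_h)\le\delta^2/h$. By~\eqref{eq:Ad}, $g=p\exp f$ with $p\in G_h$, $|f_v|\lesssim\delta^2/h$ and $|f|\lesssim\delta/h$. By separation, $p$ and $f$ do not depend on $W$. Since $|f|\gtrsim\delta^2/h$, we get $|f(x_v)|\lesssim\delta|f|$. This confines $x_v$ to two intervals of length $O(\delta^{1/2})$.

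(b) We may assume $i\ge1$. Fix one such path $(u_0,v_0)$. Any other one $(u,v)$ gives integer matrices $\beta=F_vF_{v_0}^{-1}$ and $\alpha=\pm F_uF_{u_0}^{-1}$, with entries $O(\delta^{-i})$, such that $|g\beta-\alpha g|\lesssim\delta^{k-i}$.

Suppose that two of the matrices $\beta$, say $\beta_1$ and $\beta_2$, do not commute. Consider the integer linear map $T(X)=(X\beta_1-\alpha_1X,\,X\beta_2-\alpha_2X)$ on $2\times2$ matrices. The product of its non-zero singular values is at least $1$, so each is $\gtrsim\delta^{3i}$. Hence $g$ is within $O(\delta^{k-4i})=O(\delta^{10i})$ of an invertible $X_0\in\ker T$. For $X\in\ker T$, the matrix $X_0^{-1}X$ commutes with $\beta_1$ and $\beta_2$, so it is scalar. By Cramer's rule, the line $\ker T$ contains a non-zero integer matrix with entries $O(\delta^{-3i})$. Thus $g$ is within $O(\delta^{10i})$ of $G_h$ for $h=\delta^{-7i}$, a contradiction.

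So the matrices $\beta$ commute and have a common fixed point $\xi\in\PP^1(\mathbb{C})$. Then $\zeta=F_v^{-1}(\xi)$ does not depend on the path. If $\xi=\infty$ then $\bar x_v=\zeta$. Otherwise $|\xi-F_v(\infty)|\,|\zeta-\bar x_v|\asymp\delta^i$, with $F_v(\infty)=x_v+O(\delta^i)$. Put $\tau=\delta^{\gamma i/2}$. The paths with $|x_v-\xi|\le\tau$ have weight at most $\delta^{-o(1)}\tau^\gamma$. The others have $|\bar x_v-\zeta|\lesssim\delta^i/\tau$. This leaves $O(1/\tau)$ words $v$, each with $O(1)$ partners $u$ by~\eqref{eq:link}. The total weight is at most $\delta^{\gamma^2i/2-o(1)}$.
\end{proof}

\subsection{Increasing the dimension}
Write $N_\delta(A)$ for the $\delta$-covering number of $A$. We need the discretized projection theorem in $\RR^3$.

\begin{theorem}[Bourgain~\cite{Bo}, in the form of He~{\cite[Theorem 1]{He}}]\label{thm:bourgain}
For $0<\alpha<3$ and $\kappa>0$ there is $\epsilon>0$ such that the following holds for small $\delta$. Let $A$ be a subset of the unit ball with $N_\delta(A)\ge\delta^{-\alpha+\epsilon}$, and $\sigma$ a probability measure on the unit sphere. Suppose that for all $\tau\ge\delta$, all balls $\Omega$ of radius $\tau$ and all unit vectors $e'$,
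\[
N_\delta(A\cap\Omega)\le\delta^{-\epsilon}\tau^\kappa N_\delta(A),\qquad\sigma\{e:|e\cdot e'|\le\tau\}\le\delta^{-\epsilon}\tau^\kappa.
\]
Then, for $e$ outside a set of measure at most $\delta^\epsilon$, every $A'\subset A$ with $N_\delta(A')\ge\delta^\epsilon N_\delta(A)$ satisfies $N_\delta(e\cdot A')\ge\delta^{-\alpha/3-\epsilon}$.
\end{theorem}

The statement persists for nearby $\alpha$ with $\epsilon/2$, so $\epsilon$ is uniform on compact ranges of $\alpha$.

A \emph{$y$-plank} is a set of polynomials $f$ for which $f(y)$ and $f'(y)$ lie in given grid intervals of lengths $\delta^2$ and $\delta$. The next lemma is a linear variant of the multislicing theorem of~\cite{BH}. We prove it because we need the error to be relative to the total mass $\|\nu\|$.

\begin{lemma}\label{lem:multi}
There is $\eta>0$, depending only on $\gamma$, such that the following holds for small $\delta$ and all $\alpha\in[\kappa,3-\gamma/4]$. Let $\nu$ be a measure on the unit ball of polynomials, giving mass at most $\tau^\alpha$ to balls of radius $\tau\in[\delta^2,1]$. Let $\sigma$ be a measure on $[0,1]$, giving mass at most $\delta^{-\eta}\tau^\gamma$ to intervals of length $\tau\in[\delta,1]$. Let $E_y$ be the union of the $y$-planks of mass greater than $\delta^{\alpha+\eta}$. Then $\int\nu(E_y)\,d\sigma(y)\le\delta^\eta\|\nu\|$.
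\end{lemma}

\begin{proof}
Write $A\gtrapprox B$ for $A\ge\delta^{O(\eta)}B$, and $A\approx B$ if both directions hold. We start with an elementary fact.

$(*)$ Let $S$ be a set of $\delta$-cubes in the unit ball, and let $S_y\subset S$ satisfy $\int|S_y|\,d\sigma\gtrapprox|S|$. Then, for some $y$, the values $f(y)$ on $S_y$ meet $\gtrapprox|S|^{1/3}$ grid intervals of length $\delta$. For some $y$, the pairs $(f(y),f'(y))$ on $S_y$ meet $\gtrapprox|S|^{2/3}$ grid squares of side $\delta$.

Indeed, by H\"older's inequality and the hypothesis on $\sigma$, there are $y_1,y_2,y_3$ at mutual distances $\gtrapprox1$ with $|S_{y_1}\cap S_{y_2}\cap S_{y_3}|\gtrapprox|S|$. The first claim follows by Lagrange interpolation. The second follows from the Loomis--Whitney inequality in the basis $(T-y_i)^2$, whose vectors span the three kernels.

Suppose now that the lemma fails. Discard the $\delta^2$-cubes of mass less than $\delta^7\|\nu\|$, and apply dyadic pigeonholing. We find a set $A$ of $\delta^2$-cubes, each of mass $\asymp a$, lying in $N_1$ cubes of side $\delta$ with $\asymp N_2$ in each, such that
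\[
aN_1N_2\approx\|\nu\|,\qquad\int|A_y|\,d\sigma\gtrapprox|A|.
\]
Here $A_y$ consists of the cubes of $A$ meeting $E_y$. It meets $O(\|\nu\|\delta^{-\alpha-\eta})$ $y$-planks.

Call a pair $(\Delta,y)$ \emph{rich} if the $\delta$-cube $\Delta$ contains $\gtrapprox N_2$ cubes of $A_y$. The rich pairs have measure $\gtrapprox N_1$ for the product of counting measure and $\sigma$. Apply $(*)$ inside each $\Delta$, rescaled. After discarding at most half of the rich pairs, the values $f(y)$ on $A_y\cap\Delta$ meet $\gtrapprox N_2^{1/3}$ intervals of length $\delta^2$. Now apply the second part of $(*)$ to the remaining rich pairs. For some $y$, the set $A_y$ meets $\gtrapprox N_1^{2/3}N_2^{1/3}$ $y$-planks. Hence
\begin{equation}\label{eq:planks}
\|\nu\|\delta^{-\alpha}\gtrapprox N_1^{2/3}N_2^{1/3}\approx\|\nu\|\,\bigl(a\cdot aN_2\cdot\|\nu\|\bigr)^{-1/3}.
\end{equation}
But $a\lesssim\delta^{2\alpha}$, $aN_2\lesssim\delta^\alpha$ and $\|\nu\|\le1$. So all these inequalities, including~\eqref{eq:planks}, are equalities in the sense of $\approx$.

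In particular $N_2\approx\delta^{-\alpha}$, and a ball of radius $\tau\delta$ contains $\lessapprox\tau^\alpha N_2$ cubes of $A$, for $\tau\in[\delta,1]$. A polynomial of norm one is $O(\tau)$ only on two intervals of length $O(\sqrt\tau)$. So for small $\eta$, Theorem~\ref{thm:bourgain} applies to each rescaled set $A\cap\Delta$, with the directions $(1,y,y^2)$ and the normalized measure $\sigma$. It allows us to repeat the preceding paragraph with $\delta^{-\alpha/3-\epsilon}$ in place of $N_2^{1/3}$. This gains $\delta^{-\epsilon}$ in~\eqref{eq:planks}, which is impossible when $\eta$ is small compared with $\epsilon$.
\end{proof}

Let $\nu_j$ be the measure on $G$ obtained by placing the weight of each path of length $j$ from $g$ at its endpoint.

\begin{proposition}\label{prop:dimension}
For every integer $k_1\ge14$ there are $k^*$ and $\eta_1>0$ with the following property. If $g$ is Diophantine and $j\ge2k^*$ is fixed, then after removal of a part of mass at most $\delta^{\eta_1}$, the measure $\nu_j$ gives mass at most $\delta^{(3-\gamma/4)(k_1-14)-o(1)}$ to every ball of radius $\delta^{k_1}$.
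\end{proposition}

\begin{proof}
Say that a measure has \emph{type $(\alpha,k')$} if, after removal of a part of mass at most a fixed positive power of $\delta$, it gives mass at most $\delta^{\alpha(k-14)-o(1)}$ to balls of radius $\delta^k$, for all real $k\le k'$. For $k\le14$ the bound is automatic.

For $j\ge k^*$, the measure $\nu_j$ has type $(\kappa,k^*)$. Indeed, by Lemma~\ref{lem:dioph}(a) we may remove the paths through a non-Diophantine point. Then we apply Lemma~\ref{lem:dioph}(b) to the last $\lfloor k/14\rfloor$ arrows.

Suppose that $\nu_j$ has type $(\alpha,k')$ with $\alpha\in[\kappa,3-\gamma/4]$. We claim that $\nu_{j+1}$ has type $(\alpha+\eta/k',\,k'-1)$. It suffices to treat the $O(\log1/\delta)$ values $k\in[14,k'-1]$ for which $\delta^k$ is a power of $2$.

Cut the relevant compact part of $G$ into cells comparable to balls of radius $\delta^{k-1}$. In each cell use the coordinates $g_0\exp(\delta^{k-1}f)$, and divide the retained part of $\nu_j$ by $\delta^{\alpha(k-15)-o(1)}$. Let $\sigma$ give mass $\varpi$ to $x_v$ for each label $(u,v)$ of an arrow starting in the cell. By Lemma~\ref{lem:blocks}(a), Lemma~\ref{lem:multi} applies. Remove the arrows labelled $(u,v)$ that start in $E_{x_v}$. Over all cells and all $k$, this removes mass at most $\delta^{\eta-o(1)}$.

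By~\eqref{eq:Ad}, the preimage of a ball of radius $\delta^k$ under $g\mapsto g_W$ meets $O(1)$ cells, and $O(1)$ $x_v$-planks in each. The planks that were not removed carry mass at most $\delta^{\alpha(k-14)+\eta-o(1)}$ for the retained part of $\nu_j$. Summing over $W$ with Lemma~\ref{lem:blocks}(b) proves the claim.

Finally, choose $k^*$ with $\sum_{k_1<k'\le k^*}\eta/k'\ge3$. Apply the claim to the last $k^*-k_1$ steps, capping $\alpha$ at $3-\gamma/4$.
\end{proof}

\subsection{The recurrent set}
Fix a smooth $\psi\ge0$ supported in $[-10,10]$, with integral $1$ and $\psi\ge1/20$ on $[-5,5]$. For $W\in\cA_1\cdots\cA_j$ put $(\phi_W,t_W)=\delta^{-j}(\phi\cdot W,\,t-\phi(z_W))$, and define
\[
U_j(\phi,t)=\varpi^j\sum_{W\in\cA_1\cdots\cA_j}\psi(t_W).
\]
Below, $\phi$ is always within $O(\rho^2)$ of $\phi^0$, and hence so is each $\phi_W$. The terms with $|t_W|\le10$ thus correspond to paths from $g(\phi,t)$, and $U_j\le\delta^{-o(1)}$. For $j\ge1$, the function $U_j(\phi,\cdot)$ is a probability density supported in $[-5,5]$.

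\begin{lemma}\label{lem:cauchy}
There are $k^*$, $n$ and $\eta_2>0$ such that $|U_{j+1}(\phi,t)-U_j(\phi,t)|\le\delta^{\eta_2}$ for $n\le j\le2n$, whenever $\phi\in\cV$ and $g(\phi,t)$ is Diophantine.
\end{lemma}

\begin{proof}
Fix an integer $k\ge200/\gamma$. Let $\Psi$ be the difference $U_{k+1}-U_k$ formed with $\cA_{j-k+1},\dots,\cA_{j+1}$. Then
\begin{equation}\label{eq:telescope}
(U_{j+1}-U_j)(\phi,t)=\varpi^{j-k}\sum_{W\in\cA_1\cdots\cA_{j-k}}\Psi(\phi_W,t_W).
\end{equation}

We first bound $\Psi$ on average, as in the Fourier proof of Marstrand's theorem. Fix $\phi_1$ and $r_2$, and let $\Lambda_2$ vary. The Fourier transform of $U_k$ in $t$ is $\hat\psi(\delta^k\xi)\,\hat\mu(\xi,\Lambda_2\xi)$, where $\mu$ is the law of $(\phi_1(x_u),\phi_2(x_v)/\Lambda_2)$ for a uniformly random product $(u,v)$ of $k$ blocks. By Section~\ref{sec:prelim}, $\mu$ gives mass at most $\delta^{-o(1)}\tau^{1+\gamma}$ to balls of radius $\tau\ge\delta^k$. Moreover,
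\[
\iint_{|\xi|\asymp\Xi}|\hat\mu(\xi,\Lambda_2\xi)|^2\,d\xi\,d\Lambda_2\lesssim\Xi^{-1}\int_{|\zeta|\lesssim\Xi}|\hat\mu(\zeta)|^2\,d\zeta\lesssim\Xi\,\sup_z\mu(B(z,1/\Xi)).
\]
The same holds for $U_{k+1}$. We use this for dyadic $\Xi\ge\delta^{-k/2}$, with the rapid decay of $\hat\psi$. For smaller frequencies we use $|\hat\Psi(\xi)|\lesssim\delta^k|\xi|$. This gives
\begin{equation}\label{eq:L2}
\iint|\Psi|^2\,d\Lambda_2\,dt\le\delta^{\gamma k/2-o(1)}.
\end{equation}

Let $\cH\subset G$ be the set of maps $g(\phi_W,t_W)$ for which $|\Psi(\phi_W,t_W)|>\delta$. A configuration is determined by $\phi_1$ and $g$, and $(\Lambda_2,r_2,t)$ are smooth coordinates for $g$ when $\phi_1$ is fixed. Note that $t-\phi(x,y)=\phi_1(gy)-\phi_1(x)$. Moving $\phi_1$ by $O(\delta^2)$ with $g$ fixed multiplies this quantity by $1+O(\delta^2)$ where it is small. Moving $g$ by $O(\delta^{k+3})$ changes it by $O(\delta^{k+3})$. Either move changes $\Psi$ by at most $\delta^{2-o(1)}$.

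Apply~\eqref{eq:L2} and Chebyshev's inequality for each $\phi_1$ in a $\delta^2$-net, which has $O(\delta^{-4})$ points. The $\delta^{k+3}$-neighborhood of $\cH$ then has volume at most $\delta^{\gamma k/2-6-o(1)}$. So $\cH$ is covered by $\delta^{\gamma k/2-3k-15-o(1)}$ balls of radius $\delta^{k+3}$.

Take $k^*$ from Proposition~\ref{prop:dimension} with $k_1=k+3$, and put $n=2k^*+k$. Then
\[
\nu_{j-k}(\cH)\le\delta^{\eta_1}+\delta^{\gamma k/4-48-o(1)}\le\delta^{\eta_1}+\delta.
\]
In~\eqref{eq:telescope}, the terms with maps in $\cH$ contribute at most $\delta^{-o(1)}\nu_{j-k}(\cH)$, and the others at most $\delta^{1-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
Let $U$ be the function $U_n$ formed with $\cA_1=\dots=\cA_n=\cA_{\phi^0}$. Define the compact set
\[
\cR=\{(\phi,t):\ \phi\in\cV,\ g(\phi,t)\text{ is Diophantine},\ U(\phi,t)\ge1/30\}.
\]
Let $(\phi,t)\in\cR$. Take $\cA_{n+1}=\cA_\phi$, and $\cA_j=\cA_{\phi^0}$ for all other $j$. By~\eqref{eq:shape} and the definition of $\cV$, the frames after $n$ blocks are within $O(\rho^3)$ of $\phi$. After $n+1$ blocks they are within $O(\rho^3)$ of $\phi^0$, and their coordinates $r_i$ are within $\rho^3+O(\delta)$ of $r_i^0$. So they are interior to $\cV$. By Lemma~\ref{lem:cauchy},
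\[
\varpi^{n+1}\sum_{W\in\cA_1\cdots\cA_{n+1}}U(\phi_W,t_W)=U_{2n+1}(\phi,t)=U(\phi,t)+o(1).
\]
The non-zero terms have $|t_W|\le5$. Their total weight is therefore at most $20\,U_{n+1}(\phi,t)=20\,U(\phi,t)+o(1)$. By Lemma~\ref{lem:dioph}(a), the terms whose map is not strictly Diophantine contribute $o(1)$ to the sum. Hence some strictly Diophantine term has $U(\phi_W,t_W)\ge1/20-o(1)>1/30$. This descendant is interior to $\cR$. So for small $\rho$, the image of $\cR$ modulo positive factors is recurrent.

By Lemma~\ref{lem:steer}, some pair $W$ takes the given frame to a positive multiple of a frame $\phi'$ interior to $\cV$. The density $U(\phi',\cdot)$ gives mass at most $1/3$ to the set where it is at most $1/30$. Since $G_h$ is $\gtrsim1/h$-separated, the numbers $t\in[-5,5]$ for which $g(\phi',t)$ is not strictly Diophantine have length $O(\delta^2)$, and so mass $o(1)$. Therefore $(\phi',t)$ is interior to $\cR$ for some $t$.
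\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. V. Aho and M. J. Corasick, \emph{Efficient string matching: an aid to bibliographic search}, Comm. ACM 18 (1975), 333--340.

\bibitem{BH} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.

\bibitem{CF} T. Cusick and M. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem{DMM} V. Delecroix, C. Matheus and C. G. Moreira, \emph{Approximations of the Lagrange and Markov spectra}, Math. Comp. 89 (2020), arXiv:1908.03773.

\bibitem{EMM} H. Erazo, C. Matheus and C. G. Moreira, \emph{Boundary of the Lagrange and Markov spectra near Hall's ray}, arXiv:2611.27731.

\bibitem{He} W. He, \emph{Orthogonal projections of discretized sets}, J. Fractal Geom. 7 (2020), 271--317.

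\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem{HS} M. Hochman and B. Solomyak, \emph{On the dimension of Furstenberg measure for $SL_2(\RR)$ random matrix products}, Invent. Math. 210 (2017), 815--875.

\bibitem{JR} T. Jordan and A. Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, arXiv:1908.00271.

\bibitem{MM} C. Matheus and C. G. Moreira, \emph{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. 95 (2020), 593--633.

\bibitem{MMPV} C. Matheus, C. G. Moreira, M. Pollicott and P. Vytnova, \emph{Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra}, Adv. Math. 409 (2022), arXiv:2106.06572.

\bibitem{Mo} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018), 145--170.

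\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

\bibitem{Ta} R. E. Tarjan, \emph{An improved algorithm for hierarchical clustering using strong components}, Inform. Process. Lett. 17 (1983), 37--41.

\bibitem{Ya} K. Yamada, \emph{Intervals in the Lagrange and Markov spectra}, arXiv:2612.39774.

\end{thebibliography}

\end{document}
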